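\documentclass[a4paper,11pt,leqno]{smfart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\FW}{\mathbb{FW}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hc}{\check{h}}

\begin{document}
\title[Smooth flat webs on the projective plane]{A residue relation for smooth flat webs on $\pp$ and the classification of smooth flat $3$-, $4$- and $5$-webs}
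\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A web on $\pp$ is smooth if its characteristic surface is smooth. We classify the smooth flat $d$-webs of arbitrary degree for $d=3,4,5$. They are the algebraic webs and the \textsc{Legendre} transforms of the \textsc{Fermat} foliations, of the \textsc{Hesse} pencil, of the \textsc{Hilbert} modular foliation of degree $5$, and of the members of a pencil of \textsc{Lins Neto}. For every $d\geq3$, we show that a non-algebraic smooth flat $d$-web having a single multiple slope along each component of its discriminant is dual to a reduced convex foliation. This is a converse to a theorem of \textsc{Mar\'{\i}n} and \textsc{Pereira}. As an application, the three known sporadic reduced convex foliations, of degrees $4$, $5$ and $7$, have no non-trivial deformation with flat dual web.
\end{abstract}

\section*{Introduction}

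\noindent A $d$-web $\W$ on $\pp$ is described in an affine chart by a polynomial equation $F(x,y,y')=0$ of degree $d$ in $y'$. Its \textsl{degree} $e$ is the number of its tangencies with a general line. When $d\geq3$ it has a curvature $K(\W)$, a rational $2$-form with poles on the discriminant $\Delta(\W)$, and it is \textsl{flat} if $K(\W)\equiv0$. For $d=3$ flatness means hexagonality, and for every $d$ it is necessary for maximal rank \cite[Theorem~6.3.4]{PP15}. The flat $d$-webs of degree $e$ form an algebraic set $\FW(d,e)$.
\smallskip

\noindent In $2013$ \textsc{Mar\'{\i}n} and \textsc{Pereira} \cite{MP13} took up the problem of describing the irreducible components of $\FW(d,e)$. Webs of degree $0$ are algebraic, hence flat. Irreducible webs of degree $1$ are \textsc{Legendre} transforms of foliations of degree $d$. It is shown in \cite[Theorems~2 and~3]{MP13} that reduced convex foliations have flat transforms, and that the orbit of the \textsc{Fermat} foliation gives a component of $\FW(d,1)$ if $d\neq4$ and a hypersurface in a component if $d=4$. After \cite{BFM14}, \textsc{Bedrouni} and \textsc{Mar\'{\i}n} classified the foliations of degree $3$ with flat transform \cite{BM18,BM21a}. For $d\geq4$ the later work known to us concerns special classes, such as homogeneous or convex foliations and their products, \emph{see} \cite{BM24,PF26,Bed26}. We know of no classification in degree $e\geq2$.
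\smallskip

\noindent In this paper we treat the \textsl{smooth} webs, those whose characteristic surface is smooth. They form a dense \textsc{Zariski} open set for every $(d,e)$. In degree $1$ they are the transforms of the foliations with non-degenerate singularities. Our starting point is the computation by \textsc{Bedrouni} and \textsc{Mar\'{\i}n} \cite[Theorem~2.1]{BM24} of the polar part of the fundamental form of a smooth web. They use it, one component of $\Delta(\W)$ at a time, to test the holomorphy of the curvature. We use the value of the residue that remains when this test is passed. These residues satisfy a global relation (Theorem~\ref{thm:residue}), and they can be evaluated at the points where a multiple slope becomes tangent to the discriminant.
\smallskip

\noindent For $3\leq d\leq5$ this gives the complete list of smooth flat $d$-webs of all degrees (Theorem~\ref{thm:five}). There is none of degree $e\geq2$. Apart from the algebraic webs, only the case $(d,e)=(3,1)$ was known \cite[Theorem~6.1]{BM18}. For arbitrary $d$ we obtain a converse to \cite[Theorem~2]{MP13}, assuming that there is a single multiple slope along each component of the discriminant (Theorem~\ref{thm:unicritical}). We have not been able to remove this assumption when $d\geq6$, \emph{see} Remark~\ref{rem:open}.
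\smallskip

\noindent Finally we find all the components of $\FW(d,e)$, $d\leq5$, $e\geq1$, that contain a smooth web. We also prove that each of the three sporadic reduced convex foliations of \cite{MP13} gives an irreducible component (Theorem~\ref{thm:rigid}). Together with \cite[Theorem~3]{MP13}, this determines the flat deformations of all the reduced convex foliations listed there.

\section{Preliminaries}

\subsection{Smooth webs and their ramification}

Let $M\subset\pp\times\pd$ be the incidence variety, $\pi,\check\pi$ its projections, and $h,\hc$ the pull-backs of the hyperplane classes. Affine coordinates $(x,y)$ give coordinates $(x,y,p)$ on $M$, in which $\check\pi$ is $(p,q)=(p,px-y)$. A $d$-web $\W$ of degree $e$ is given by a section $\omega$ of $\mathrm{Sym}^d\Omega^1_{\pp}(2d+e)$ with isolated zeros and non-zero discriminant. Its characteristic surface $S=\{F=0\}\subset M$ has class $eh+d\hc$. We say that $\W$ is \textsl{smooth} if $S$ is.

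\noindent \emph{Unless otherwise stated, $\W$ is smooth, $d\geq3$ and $e\geq1$.} On $S$ we have $h^2=d$, $h\hc=d+e$, $\hc^2=e$ and $K_S=(e-2)h+(d-2)\hc$. The ramification divisor $R$ of $\pi|_S$ has class $K_S+3h$, so
\begin{equation}\label{eq:R}
R\cdot h=(d-1)(d+2e),\qquad\text{and}\qquad R\cdot\hc=3d\ \text{ if } e=1.
\end{equation}
A fibre of $\pi$ contained in $S$ will be called \textsl{vertical}.

\begin{lem}\label{lem:vertical}
A vertical curve $\Phi=\pi^{-1}(m)$ has multiplicity one in $R$, and $(R-\Phi)\cdot\Phi=2d-2$. If $C\subset S$ is a curve without vertical components, then $C\cdot\Phi$ is the multiplicity of $\pi_*C$ at $m$.
\end{lem}

\begin{proof}
Put $m$ at the origin and write $F=xF_1(p)+yF_2(p)+\cdots$. As $S$ is smooth, the binary forms $F_1,F_2$ of degree $d$ have no common zero. Hence $x,y$ generate the ideal of $\Phi$ in $S$, which gives the last assertion. Where $F_2\neq0$ we have $y=-xF_1/F_2+O(x^2)$ on $S$, so the Jacobian $\partial y/\partial p$ vanishes to order one along $\Phi$. Finally $R\cdot\Phi=d-2$, and $\Phi^2=-d$ by adjunction.
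\end{proof}

\noindent Affine coordinates will always be general enough for the direction $\dd x=0$ not to be identically tangent to $\Delta(\W)$, or to $\W$, along any component of $\Delta(\W)$. This is compatible with placing a given point of $M$ at $(0,0,0)$. Let $y=Y(x)$ be a local branch of an irreducible component $D\subset\Delta(\W)$. Write
\[
F(x,Y(x),p)=a_0(x)\prod_\alpha\big(p-p_\alpha(x)\big)^{\nu_\alpha},\qquad\sigma=\frac{\dd Y}{\dd x},\qquad\varphi_\alpha=p_\alpha-\sigma,
\]
with distinct $p_\alpha$. The partition $(\nu_\alpha)$ of $d$ is the \textsl{type} of $D$. The slope $p_\alpha$ is \textsl{multiple} if $\nu_\alpha\geq2$. It is \textsl{invariant} if $\varphi_\alpha\equiv0$, and \textsl{transverse} otherwise. A multiple slope describes a component of $R$ of multiplicity $\nu_\alpha-1$. Thus, with $r(D)=\sum_\alpha(\nu_\alpha-1)$,
\begin{equation}\label{eq:r}
\sum_Dr(D)\deg D=(d-1)(d+2e).
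\end{equation}

\begin{defin}
The component $D$ is \textsl{unicritical} if it carries exactly one multiple slope.
\end{defin}

\subsection{The fundamental form along the discriminant}

Fix a $2$-form $\Omega$. Off $\Delta(\W)$, write locally $\omega=\omega_1\cdots\omega_d$ and $\omega_i\wedge\omega_j=\delta_{ij}\Omega$. For $i<j<k$ there is a unique $1$-form $\eta_{ijk}$ such that $\dd\theta=\eta_{ijk}\wedge\theta$ for $\theta=\delta_{jk}\omega_i,\ \delta_{ki}\omega_j,\ \delta_{ij}\omega_k$. The \textsl{fundamental form} is $\eta=\sum\eta_{ijk}$, and $K(\W)=\dd\eta$. If $\omega_i$ is multiplied by $f_i$ and $\Omega$ by $J$, these three forms $\theta$ are multiplied by $f_if_jf_k/J$. So $\eta$ depends only on $(\omega,\Omega)$, and
\begin{equation}\label{eq:gauge}
\eta(f\omega,J\Omega)=\eta(\omega,\Omega)+\binom{d-1}{2}\frac{\dd f}{f}-\binom d3\frac{\dd J}{J}.
\end{equation}
The following statement is \cite[Theorem~2.1]{BM24}, applied in the coordinates $(x,y-Y(x))$. It extends the barycenter criterion of \cite{PP10} and \cite[Theorem~1]{MP13}.

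\begin{thm}[\textsc{Bedrouni}--\textsc{Mar\'{\i}n}]\label{thm:BM}
For each multiple slope along $D$ put
\[
\psi_\alpha=\frac1{\nu_\alpha}\Big[(\nu_\alpha-2)\Big(d-\varphi_\alpha\frac{F_{py}}{F_y}(x,Y,p_\alpha)\Big)-2(\nu_\alpha+1)\sum_{\beta\neq\alpha}\frac{\nu_\beta\varphi_\beta}{\varphi_\alpha-\varphi_\beta}\Big].
\]
Then the form
\[
\eta-\frac{1}{6(y-Y)}\sum_\alpha(\nu_\alpha-1)\Big(\psi_\alpha(\dd y-p_\alpha\dd x)+(\nu_\alpha-2)\,\dd(y-Y)\Big)
\]
is holomorphic at a general point of $D$. In particular $K(\W)$ is holomorphic along $D$ if and only if
\begin{equation}\label{eq:crit}
\sum_\alpha(\nu_\alpha-1)\varphi_\alpha\psi_\alpha\equiv0\qquad\text{and}\qquad\sum_\alpha(\nu_\alpha-1)\psi_\alpha\ \text{ is constant}.
\end{equation}
\end{thm}

\noindent Since $\pp$ has no non-zero holomorphic $2$-form, $\W$ is flat if and only if (\ref{eq:crit}) holds for every $D$.

\subsection{Webs of degree one}\label{subsec:one}

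A smooth web of degree $1$ is the \textsc{Legendre} transform $\Leg\F$ of a foliation $\F$ of degree $d$ on $\pd$. If $\F$ is defined by $a\partial_p+b\partial_q$, then
\begin{equation}\label{eq:Leg}
F(x,y,p)=b(p,px-y)-x\,a(p,px-y).
\end{equation}
In the coordinates $(p,q,x)$ this surface is $\{b=xa\}$. It is smooth exactly when all the singularities of $\F$ are non-degenerate. In that case $\check\pi\colon S\to\pd$ blows up each singular point $s$ to a curve $E_s$. The point $s$ is \textsl{radial} if the linear part at $s$ is scalar.

\noindent Vertical curves correspond to invariant lines of $\F$. A foliation of degree $d$ is \textsl{reduced convex} if it has $3d$ invariant lines, and its singularities are then non-degenerate \cite[Lemma~6.8]{BM18}. The examples listed in \cite{MP13} are the \textsc{Fermat} foliations $\F_d$, the \textsc{Hesse} pencil $\HH_4$, the \textsc{Hilbert} modular foliation $\HH_5$ and a foliation $\HH_7$ of degree $7$. With $\rho=\sqrt5-2$, they are defined by
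\begin{align*}
\F_d:\ &(p^d-p)\dd q-(q^d-q)\dd p,\\
\HH_4:\ &(2p^3-q^3-1)q\,\dd p+(2q^3-p^3-1)p\,\dd q,\\
\HH_5:\ &(q^2-1)(q^2-\rho^2)(q+\sqrt5p)\dd p-(p^2-1)(p^2-\rho^2)(p+\sqrt5q)\dd q,\\
\HH_7:\ &(q^3-1)(q^3+7p^3+1)q\,\dd p-(p^3-1)(p^3+7q^3+1)p\,\dd q.
\end{align*}
Up to automorphism, $\F_3,\F_4,\HH_4,\F_5,\HH_5$ are the only reduced convex foliations of degree $3$, $4$ or $5$, by \cite[Corollary~6.9]{BM18}, \cite{BM20} and \cite{BM21b}.

\section{A residue relation for smooth flat webs}

\noindent For a multiple slope along $D$ we put
\[
z_\alpha=(\nu_\alpha-1)(3d-4-\nu_\alpha-\psi_\alpha),\qquad\text{and}\qquad z(D)=\sum_\alpha z_\alpha.
\]
When (\ref{eq:crit}) holds, $z(D)$ is a constant, and Theorem~\ref{thm:BM} gives
\begin{equation}\label{eq:res}
6\,\Res_D\eta=3(d-2)r(D)-z(D).
\end{equation}
So this constant does not depend on the coordinates.

\begin{thm}\label{thm:residue}
If $\W$ is a smooth flat $d$-web of degree $e$, then
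\[
\sum_Dz(D)\deg D=3(d-1)(d-2)\,e.
\]
In particular, the inequality $z(D)\geq\frac32(d-2)r(D)$ cannot hold for all $D$.
\end{thm}

\begin{rem}\label{rem:values}
Let $D$ be unicritical, with multiple slope of multiplicity $\nu$. If this slope is invariant, then $\psi=3d-2\nu-2$, the conditions (\ref{eq:crit}) hold, and $z(D)=(\nu-1)(\nu-2)$. If it is transverse, (\ref{eq:crit}) means $\psi\equiv0$, and then
\[
z(D)=(\nu-1)(3d-4-\nu)\geq\max\{3(d-2),\,2(d-2)r(D)\}.
\]
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
Take a general line at infinity, $\omega$ polynomial and $\Omega=\dd x\wedge\dd y$. Along that line $\omega$ and $\Omega$ have poles of orders $2d+e$ and $3$. By (\ref{eq:gauge}), $\eta$ has a logarithmic pole there with residue
\[
-(2d+e)\binom{d-1}2+3\binom d3=-(d+e)\binom{d-1}2.
\]
The other poles of $\eta$ are simple and lie on $\Delta(\W)$. The residue theorem on a general line gives $\sum_D\deg D\cdot\Res_D\eta=(d+e)\binom{d-1}2$. Now use (\ref{eq:res}) and (\ref{eq:r}). The last assertion follows from (\ref{eq:r}) and $2e<d+2e$.
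\end{proof}

\noindent To apply the relation we need information on the degrees of the components, and a local expression for $z_\alpha$. Let $\delta$ and $\delta^*$ be the degree and the class of $D$, with $\delta^*=0$ for a line. Choose a smooth compact curve $\Gamma$ and a map $\Gamma\to D$, of degree $N$, over which the slopes $p_\alpha$ define maps $s_\alpha\colon\Gamma\to S$. The tangent lines of $D$ define $s_0\colon\Gamma\to M$. Put $\gamma_\alpha=\frac1N\deg s_\alpha^*\hc$, so that $\gamma_0=\delta^*$.

\begin{pro}\label{pro:degrees}
The following assertions hold, without assuming flatness.
\begin{enumerate}[(i)]
\item If $s_\alpha\not\equiv s_\beta$, these maps coincide at $N(\gamma_\alpha+\gamma_\beta-\delta)$ points, counted with multiplicity.
\item If $p_\alpha$ is multiple, then at every point of $s_\alpha(\Gamma)$ the differential $\dd F$ is a non-zero conormal to the corresponding branch of $D$. Moreover $\gamma_\alpha$ is the number $\gamma$ given by
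\[
d\gamma=\delta^*-(e-1)\delta.
\]
\item A multiple slope is invariant if and only if $D$ is a line. In this case $e=1$ and $D$ is unicritical.
\item If $D$ is not unicritical, then $2\gamma\geq\delta$ and $\delta\geq\frac d2+e$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The two maps give two lines $\ell,\ell'$ through a point $m$ of $D$. In homogeneous coordinates $\ell\wedge\ell'=fm$, where $f$ is a section of a line bundle of degree $N(\gamma_\alpha+\gamma_\beta-\delta)$.

(ii) Since $S$ is smooth, $\dd F$ is a nowhere vanishing section of $s_\alpha^*\Omega^1_M(S)$. It vanishes on the fibres of $\pi$, because $p_\alpha$ is multiple, and on the tangents to $s_\alpha$. Hence it identifies $s_\alpha^*\mathcal O(-S)$ with the subbundle of conormals to $D$ in the pull-back of $\Omega^1_{\pp}$. This subbundle is $s_0^*\mathcal O(-h-\hc)$. Taking degrees gives $e\delta+d\gamma_\alpha=\delta+\delta^*$.

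(iii) If $s_\alpha=s_0$, then (ii) reads $(d-1)\delta^*+(e-1)\delta=0$, so $\delta^*=0$ and $e=1$. If $D$ is a line, (ii) gives $e=1$ and $\gamma=0$. Then (i) forces $s_\alpha=s_0$ for every multiple slope.

(iv) Apply (i) to two multiple slopes to get $2\gamma\geq\delta$. Then $\delta(\delta-1)\geq\delta^*\geq(\frac d2+e-1)\delta$.
\end{proof}

\begin{rem}
Assertion (iii) is closely related to the theorem of \textsc{Cavalier} and \textsc{Lehmann} that smooth dicritical webs are algebraic \cite[Theorem~7.2]{CL08}.
\end{rem}

\noindent By (ii), near a point of $s_\alpha(\Gamma)$ where $\sigma$ is finite, $S$ is a graph $y=g(x,p)$. There $R=\{g_p=0\}$, the multiple slopes are the critical points of $g(x,\cdot)$, and $\sigma=g_x(x,p_\alpha)$.

\begin{lem}\label{lem:local}
Write $F=u\cdot(g-y)$ with $u$ a unit, and put $\Lambda_\alpha=\Res_{p=p_\alpha}\,g_{ppp}/g_p$. Then
\[
z_\alpha=\Res_{p=p_\alpha}\frac{(p-\sigma)g_{ppp}}{g_p}+O(\varphi_\alpha)=(\nu_\alpha-1)(\nu_\alpha-2)+\varphi_\alpha\Lambda_\alpha+O(\varphi_\alpha),
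\]
where $O(\varphi_\alpha)$ stands for $3(\nu_\alpha-1)\varphi_\alpha u_p/u$. If $\nu_\alpha=2$, then $\Lambda_\alpha=g_{ppp}/g_{pp}$.
\end{lem}

\begin{proof}
We drop the index $\alpha$ from $\nu$ and $\varphi$, and write $g-Y=(p-p_\alpha)^\nu G$. At $p=p_\alpha$ we have $F_{py}/F_y=u_p/u$ and
\[
\sum_{\beta\neq\alpha}\frac{\nu_\beta\varphi_\beta}{\varphi-\varphi_\beta}=\varphi\Big(\frac{G_p}G+\frac{u_p}u\Big)-(d-\nu).
\]
Hence $\psi_\alpha=3d-2\nu-2-\varphi\big(\frac{2(\nu+1)}\nu\frac{G_p}G+3\frac{u_p}u\big)$. On the other hand,
\[
\frac{g_{ppp}}{g_p}=\frac{(\nu-1)(\nu-2)}{(p-p_\alpha)^2}+\frac{2(\nu^2-1)}{\nu}\,\frac{G_p}{G}(x,p_\alpha)\,\frac1{p-p_\alpha}+\cdots.
\]
The lemma follows by comparing the two formulas.
\end{proof}

\section{Smooth flat webs with unicritical discriminant}

\noindent The main result of this section holds for every $d$.

\begin{thm}\label{thm:unicritical}
Let $\W$ be a smooth $d$-web of degree $e\geq1$ on $\pp$, $d\geq3$. The following are equivalent:
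\begin{enumerate}
\item $\W$ is flat and every component of $\Delta(\W)$ is unicritical;
\item $e=1$ and $\W$ is the \textsc{Legendre} transform of a reduced convex foliation.
\end{enumerate}
\end{thm}

\begin{rem}
The flatness in (2)$\Rightarrow$(1) is \cite[Theorem~2]{MP13}. For $\W=\Leg\F$, unicriticality means that there is no one-parameter family of lines each of which is an inflectional tangent of $\F$ at two distinct points. It cannot be dropped when $d=4$ (Example~\ref{eg:LN}).
\end{rem}

\begin{cor}
For every $d\geq3$, a smooth flat $d$-web on $\pp$ with reduced discriminant is algebraic.
\end{cor}

\begin{proof}
We have $r(D)=1$ for all $D$. If $e\geq1$, the proof below shows that all multiple slopes are invariant. Then every $z(D)$ vanishes, which contradicts Theorem~\ref{thm:residue}.
\end{proof}

\noindent The proof of the theorem rests on an analysis of $R$ above the singular points of a foliation. Let $e=1$, and let $m=(0,0,0)$ be a point of a non-vertical component of $R$ such that $s=\check\pi(m)$ is singular for $\F$. In (\ref{eq:Leg}), $F_p(m)=0$ means $b_p(s)=0$. So we may assume that the linear part of the vector field is $(p+\mu q)\partial_p+\lambda q\partial_q$, with $\lambda\neq0$. Then (\ref{eq:Leg}) shows that near $m$ the surface $S$ is the graph of
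\begin{equation}\label{eq:g}
g(x,p)=\frac{(\lambda-1)x-\mu x^2}{\lambda-\mu x}\,p+O(p^2),
\end{equation}
and that $E_s=\{p=0\}$. The same formula shows that $E_s\subset R$ exactly when $s$ is radial.

\begin{lem}\label{lem:sing}
\begin{enumerate}[(a)]
\item Suppose $\lambda\neq1$. Then the divisor $R$ is smooth at $m$, with local parameter $p$. There are an integer $2\leq j\leq d$ and $A\neq0$ such that, along $R$,
\[
x\sim\frac{j\lambda A}{1-\lambda}\,p^{j-1},\qquad y\sim(1-j)Ap^j,\qquad\varphi\sim\frac p\lambda,\qquad z_\alpha\to\frac{j-2}\lambda,
\]
and $q=\frac{\lambda+j-1}{1-\lambda}Ap^j+O(p^{j+1})$.
\item Suppose that $\lambda=1$, that $\W$ is flat, and that all components of $\Delta(\W)$ are unicritical. Then the only non-vertical component of $R$ through $m$ is $E_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $g_{xp}(0,0)=(\lambda-1)/\lambda\neq0$, so $\{g_p=0\}$ is smooth and parametrized by $p$. It is not vertical, so $g(0,p)\sim Ap^j$ with $A\neq0$. Here $j$ is the multiplicity of a root of $F(0,0,\cdot)$, so $2\leq j\leq d$. Thus
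\[
g=Ap^j+\frac{\lambda-1}\lambda\,xp+O(p^{j+1},xp^2,x^2p).
\]
Solving $g_p=0$ gives the expansions of $x$, $y$ and $q=px-y$. It also gives $\sigma=g_x=\frac{\lambda-1}\lambda p+O(p^2)$ and $p\,g_{ppp}/g_{pp}\to j-2$. We conclude by Lemma~\ref{lem:local}.

(b) By Lemma~\ref{lem:vertical}, $g=x^k\tilde g$ with $k\in\{0,1\}$ and $\tilde g(0,p)\not\equiv0$. Let $J$ be the order of $\tilde g(0,p)$ at $0$. Up to a unit this function is $F(0,0,p)$ or $F_x(0,0,p)$, so $J\leq d$. For small $x\neq0$, the function $g(x,\cdot)$ has $J-1$ critical points near $0$, counted with multiplicity. Let $\nu_0\geq1$ be the order of $g$ along $p=0$. Let $p_b$, of multiplicity $\nu_b-1$, be the non-zero critical points, so that $\sum_b(\nu_b-1)=J-\nu_0$. We must show that there are none.

By Proposition~\ref{pro:degrees}(iii), a component of $R$ given by an invariant slope is a fibre of $\check\pi$. Hence each $p_b$ is transverse, and $z_b=(\nu_b-1)(3d-4-\nu_b)$. By Lemma~\ref{lem:local}, $\varphi_b\Lambda_b$ stays bounded as $x\to0$. Since $\lambda=1$, (\ref{eq:g}) gives $\sigma_b=g_x(x,p_b)=o(p_b)$. Therefore $\sigma_b\Lambda_b\to0$, and the residue of $p\,g_{ppp}/g_p$ at $p_b$ tends to $z_b$. The residue at $p=0$ is $(\nu_0-1)(\nu_0-2)$. Integrating over a small circle, we see that the sum of all these residues tends to $(J-1)(J-2)$. Thus
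\[
\sum_b(\nu_b-1)(3d-4-\nu_b)=(J-\nu_0)(J+\nu_0-3).
\]
But $\nu_b\leq J-\nu_0+1$ and $2J<3d-2$, so $3d-4-\nu_b>J+\nu_0-3$ for every $b$. Hence the sum is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unicritical}]
Assume (2). By (\ref{eq:R}), the $3d$ vertical curves account for all of $R\cdot\hc$. So $\gamma=0$, hence $\delta^*=0$, for every $D$. Now (1) follows from Proposition~\ref{pro:degrees}(iii) and Remark~\ref{rem:values}.

Assume (1). If $e\geq2$, all multiple slopes are transverse, so $z(D)\geq2(d-2)r(D)$ for all $D$. This contradicts Theorem~\ref{thm:residue}. Hence $e=1$ and $\W=\Leg\F$.

Suppose that some $D$ has a transverse multiple slope, and let $C\subset R$ be the corresponding curve. It maps birationally onto $D$, and onto the plane curve $\check\pi(C)$, which has degree $\gamma=\delta^*/d\geq1$. All the numbers $z(D')$ are non-negative and $z(D)\geq3(d-2)$. So Theorem~\ref{thm:residue} gives
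\[
\delta\leq d-1,\qquad\text{and then}\qquad\gamma\leq\delta(\delta-1)/d<d.
\]
By Proposition~\ref{pro:degrees}(i), on the normalization of $C$ the multiple slope is tangent to $D$ at
\[
n=\gamma+\delta^*-\delta=(d+1)\gamma-\delta>0
\]
points, counted with multiplicity. At such a point $m$, the tangent plane of $S$ is the contact plane $\dd y=p\,\dd x$, by Proposition~\ref{pro:degrees}(ii). This plane contains the fibre direction of $\check\pi$, so $\check\pi(m)$ is singular for $\F$. Lemma~\ref{lem:sing}(b) shows that $\lambda\neq1$. Lemma~\ref{lem:sing}(a) then gives $\nu=2$ and $(j-2)/\lambda=z(D)=3(d-2)$. Hence $j\geq3$ and $\lambda>0$, and the expansions in (a) have three consequences:
\begin{itemize}
\item the point $m$ counts once in $n$;
\item the normalization map of $D$ is not an immersion at $m$;
\item $\check\pi(C)$ has a smooth branch with contact of order exactly $j$ with the line $q=0$, so $\gamma\geq3$.
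\end{itemize}
Let $g_C$ be the geometric genus of $C$, and $\kappa\geq n$ the total ramification of the normalization map of $D$. The genus bound for $\check\pi(C)$ and \textsc{Pl\"ucker}'s formula for $D$ give
\[
\gamma(\gamma-3)\geq2g_C-2=\delta^*-2\delta+\kappa\geq(2d+1)\gamma-3\delta.
\]
So $3\delta\geq\gamma(2d+4-\gamma)>3(d+4)$, which contradicts $\delta\leq d-1$.

Thus every non-vertical component of $R$ is a fibre of $\check\pi$. By (\ref{eq:R}) and Lemma~\ref{lem:vertical} there are $3d$ vertical curves, so $\F$ is reduced convex.
\end{proof}

\section{Classification of smooth flat $d$-webs for $d\leq5$}

\noindent For $t\in\C$, let $\LL_t$ be the foliation of degree $4$ defined by
\[
(p^3-1)(p-tq^2)\partial_p+(q^3-1)(q-tp^2)\partial_q.
\]
In homogeneous coordinates it is given by $V_0+tV_\infty$, where $V_0=\sum X_i^4\partial_i$ and $V_\infty=\sum X_j^2X_k^2\partial_i$, with $\{i,j,k\}=\{1,2,3\}$. This pencil is due to \textsc{Lins Neto} \cite{LN02}, who shows the following. Every member leaves invariant the nine lines $\prod_{i<j}(X_i^3-X_j^3)=0$ of the dual \textsc{Hesse} arrangement. The singularities are all non-degenerate exactly when $t\neq\infty$ and $t^3\neq1$, and the twelve triple points of the arrangement are then radial. Note that $\LL_0=\F_4$.

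\begin{thm}\label{thm:five}
Let $\W$ be a smooth $d$-web of any degree $e\geq0$ on $\pp$, with $3\leq d\leq5$. Then $\W$ is flat if and only if it is algebraic, or it is projectively equivalent to the \textsc{Legendre} transform of
\begin{itemize}
\item $\F_3$, if $d=3$;
\item $\HH_4$ or $\LL_t$ with $t^3\neq1$, if $d=4$;
\item $\F_5$ or $\HH_5$, if $d=5$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:open}
We do not know whether, for $d\geq6$, every non-algebraic smooth flat $d$-web is dual to a reduced convex foliation. By Theorem~\ref{thm:unicritical} and Proposition~\ref{pro:degrees}, the discriminant of any other example has a component of degree at least $\frac d2+e$ with two or more transverse multiple slopes. Our method stops there because (\ref{eq:crit}) no longer determines $z(D)$ in general.
\end{rem}

\noindent The proof uses the following lemma.

\begin{lem}\label{lem:types}
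Let $d\leq5$, and let $D$ be a component of $\Delta(\W)$ which is not unicritical.
\begin{enumerate}[(a)]
\item If $d=4$, then $D$ has type $(2,2)$, the conditions \emph{(\ref{eq:crit})} hold, and $(r(D),z(D))=(2,6)$.
\item If $d=5$ and $\W$ is flat, then $(r(D),z(D))=(3,16)$ or $(2,12)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are two multiple slopes $p_1,p_2$, and both are transverse. When $\nu_\alpha=2$ we have $\psi_\alpha=-3\sum_{\beta\neq\alpha}\nu_\beta\varphi_\beta/(\varphi_\alpha-\varphi_\beta)$.

For the type $(2,2)$ this gives $\psi_1=6\varphi_2/(\varphi_2-\varphi_1)$ and $\psi_2=6\varphi_1/(\varphi_1-\varphi_2)$, whence (a).

For the type $(3,2)$ it gives $\psi_2=9\varphi_1/(\varphi_1-\varphi_2)$. By (\ref{eq:crit}), $2\psi_1=9\varphi_2/(\varphi_2-\varphi_1)$. So $2\psi_1+\psi_2=9$ and $z(D)=16$.

For the type $(2,2,1)$, the first condition of (\ref{eq:crit}) reads
\[
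\varphi_3\big(2\varphi_1\varphi_2-\varphi_3(\varphi_1+\varphi_2)\big)\equiv0.
\]
If $\varphi_3\equiv0$, then $\psi_1+\psi_2=6$ and $z(D)=12$. It remains to exclude the case $\varphi_3=2\varphi_1\varphi_2/(\varphi_1+\varphi_2)$. We do so by producing a second component of $\Delta(\W)$ with an impossible value of $z$.
\smallskip

\textbf{\textit{1.}} Since $\delta^*>\gamma$, Proposition~\ref{pro:degrees}(i) shows that $s_1$ meets $s_0$ more often than it meets $s_2$. Hence there is $o\in\Gamma$ at which $\varepsilon:=\varphi_1$ vanishes to a higher order than $L:=p_2-p_1$. Choose coordinates with $s_1(o)=m=(0,0,0)$ and all slopes finite at $o$. All limits below are taken as we approach $o$. We have $\varepsilon\to0$, $\varepsilon/L\to0$ and $\varphi_3\sim2\varepsilon$, so $p_3-p_1\sim\varepsilon$. Write $S$ as $y=g(x,p)$ near $m$, with $F=u\cdot(g-y)$. From
\[
F(x,Y,p)=a_0(p-p_1)^2(p-p_2)^2(p-p_3)
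\]
we obtain, uniformly for bounded $\xi$,
\begin{equation}\label{eq:scale}
g(x,p_1+\varepsilon\xi)-Y=B\big(\xi^2(\xi-1)+o(1)\big),\qquad B=a_0L^2\varepsilon^3/u(m).
\end{equation}
So $g(x,\cdot)$ has a simple critical point $p'=p_1+(\frac23+o(1))\varepsilon$, whose critical value $Y'$ satisfies $Y'-Y\sim-\frac4{27}B\neq0$. The point $(x,Y')$ moves on a component $D'$ of $\Delta(\W)$.
\smallskip

\textbf{\textit{2.}} We claim that $D'$ is unicritical. Since $Y'-Y=o(a_0L^5)$, the polynomial $F(x,Y',p_1+L\xi)/(a_0L^5)$ tends to $\xi^3(\xi-1)^2$. Thus $F(x,Y',\cdot)$ has three roots at distance $o(L)$ from $p_1$, including the double root $p'$, and two roots at distance $o(L)$ from $p_2$. Near $s_2(o)$ the surface $S$ is also a graph $y=\hat g(x,p)$. On a small disc, the function $(\hat g(x,p_2+L\xi)-Y)/(a_0L^5\xi^2)$ converges uniformly to a function without zeros. So $p_2$ is the only critical point of $\hat g(x,\cdot)$ at distance $o(L)$ from $p_2$. Its critical value is $Y\neq Y'$. Hence the last two roots are distinct, which proves the claim. By Remark~\ref{rem:values}, $z(D')\in\{0,9\}$.
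\smallskip

\textbf{\textit{3.}} In particular $D'\neq D$. So the curve $\{g_p=0\}$ has two distinct branches at $m$, and $g_{xp}(0,0)=0$. The slope of $D'$ is therefore $\sigma'=g_x(x,p')=\sigma+o(\varepsilon)$, and $p'-\sigma'\sim\frac53\varepsilon$. By (\ref{eq:scale}), $g_{ppp}/g_{pp}\sim3/\varepsilon$ at $p'$. Lemma~\ref{lem:local} gives $z(D')=5$, a contradiction.
\end{proof}

\begin{eg}\label{eg:LN}
The web $\Leg\LL_t$ is flat for $t^3\neq1$. That $\F_4$ has a non-trivial flat deformation is due to \cite[Theorem~3]{MP13}; we give a direct verification for $\LL_t$.

The slopes at the point of $\pp$ dual to the line $\sum a_iX_i=0$ are the zeros on that line of $f=\sum a_i(X_i^4+tX_j^2X_k^2)$. Put $T_i=(a_iX_i)^2$, $A_i=a_i^3$ and $c=\frac12ta_1a_2a_3$. On the line we have $\sum T_i^2=2\sum T_jT_k$, so
\[
A_1A_2A_3\,f=\sum(A_jA_k-c^2)T_i^2+2\sum c(A_i+c)T_jT_k.
\]
Every $2\times2$ minor of this quadratic form in $(T_1,T_2,T_3)$ is a multiple of $A_1A_2A_3-c^2\sum A_i-2c^3$. Hence $f$ is a square along the cubic
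\[
D_t:\quad t^2(a_1^3+a_2^3+a_3^3)=(4-t^3)a_1a_2a_3,
\]
which is irreducible for general $t$. Thus $r(D_t)\geq2$. The twelve radial points give twelve lines in the discriminant, and the total in (\ref{eq:r}) is $18$. So there is no other component, and $D_t$ has type $(2,2)$. By Remark~\ref{rem:values} and Lemma~\ref{lem:types}(a), $\Leg\LL_t$ is flat for general $t$. Since flatness is a closed condition, it is flat whenever $t^3\neq1$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The listed webs are flat, by Theorem~\ref{thm:unicritical} and Example~\ref{eg:LN}. Conversely, let $\W$ be flat with $e\geq1$. If $e\geq2$, then Proposition~\ref{pro:degrees}(iii), Remark~\ref{rem:values} and Lemma~\ref{lem:types} give $z(D)\geq\frac32(d-2)r(D)$ for all $D$. This contradicts Theorem~\ref{thm:residue}. So $\W=\Leg\F$, and all the $z(D)$ are non-negative.

If all components are unicritical, which is automatic for $d=3$, then $\F$ is reduced convex. We conclude by the classification recalled in \S\ref{subsec:one}. Otherwise let $D$ be a component which is not unicritical, so that $\delta\geq\frac d2+1$. If $d=5$, then $z(D)\delta\geq48$, while the total in Theorem~\ref{thm:residue} is $36$. Hence $d=4$.

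Now the total is $18$, with $z(D)=6$ and $\delta\geq3$. So $D$ is a cubic, and every other component has $z=0$, that is, is a line with $r=1$. By (\ref{eq:r}) there are twelve such lines. Moreover $\delta^*=4\gamma\geq2\delta=6$, so $D$ is smooth and $\gamma=\frac32$. The part $C$ of $R$ above $D$ satisfies $\pi_*C=2D$ and $C\cdot\hc=2\gamma=3$. By (\ref{eq:R}) there are exactly nine vertical curves.

For each of them, Lemma~\ref{lem:vertical} gives $(R-\Phi)\cdot\Phi=6$ and $C\cdot\Phi\leq2$. So each of the nine points $\pi(\Phi)$ lies on at least four of the twelve lines. If these lines contain $n_1,\dots,n_{12}$ of the nine points, then
\[
\sum n_i\geq36\qquad\text{and}\qquad\sum\binom{n_i}2\leq\binom92=36.
\]
By convexity all the $n_i$ equal $3$. This is the \textsc{Hesse} configuration, which is unique up to projective equivalence (\emph{see} \cite{AD09}). So we may assume that $\F$ leaves invariant the nine lines $\prod_{i<j}(X_i^3-X_j^3)=0$.

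The determinant of the radial vector field, $V_0$ and $V_\infty$ is this product, up to sign. By \textsc{Saito}'s criterion \cite{Sai80}, these three fields form a basis of the module of polynomial vector fields tangent to the nine planes. Hence $\F$ belongs to the pencil. As its singularities are non-degenerate, $\F=\LL_t$ with $t^3\neq1$.
\end{proof}

\section{Flat deformations of the sporadic reduced convex foliations}

\begin{thm}\label{thm:rigid}
For $d=4,5,7$, the closure of the $\mathrm{Aut}(\pp)$-orbit of $\Leg\HH_d$ is an irreducible component of $\FW(d,1)$.

For $3\leq d\leq5$ and $e\geq1$, the only other components of $\FW(d,e)$ containing a smooth web are the closures of the orbit of $\Leg\F_3$, of the orbit of $\Leg\F_5$, and of the union of the orbits of the webs $\Leg\LL_t$.
\end{thm}

\begin{proof}
Smoothness is an open condition, so for $d\leq5$ we only have to decompose the set described in Theorem~\ref{thm:five}. The stabilizer of each foliation listed there is finite, since it permutes finitely many invariant lines, four of which are in general position. Hence no orbit lies in the closure of another. The $\LL_t$ have twelve radial singularities, so a non-degenerate limit of their conjugates has at least twelve. But $\HH_4$ has only nine \cite[Table~1]{MP13}. This settles the case $d\leq5$.
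\smallskip

\noindent We turn to $\HH_7$. Its invariant lines are the twelve lines of the \textsc{Hesse} configuration and the nine lines of the dual \textsc{Hesse} arrangement. They meet in $12$ fivefold, $9$ fourfold and $36$ double points, and these are the $57$ singular points. Every line contains a double point. By Theorem~\ref{thm:unicritical} and its proof, the ramification divisor $R_0$ of $\Leg\HH_7$ is the sum of the $21$ vertical curves and of $\sum(\nu_s-1)E_s$, for some integers $\nu_s\geq1$. Since $R_0\cdot E_s=2$, exactly $\nu_s+1$ invariant lines pass through $s$. Thus $\nu_s\leq4$.

Two distinct foliations of degree $7$ are tangent along a curve of degree $15$, so $\HH_7$ is determined by its invariant lines. It is therefore preserved by the Hessian group, which acts transitively on the double points. At the double point $(p,q)=(1,0)$ the eigenvalues are $6$ and $-8$. So the ratio of the eigenvalues at every double point is $(-3/4)^{\pm1}$.

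We claim that if $\F$ is close to $\HH_7$ and $\Leg\F$ is flat, then all components of its discriminant are unicritical. Suppose instead that flat webs $\W_n\to\Leg\HH_7$ have components $D_n$ which are not. We pass to subsequences freely.
\smallskip

\textbf{\textit{1.}} The curves $D_n$ accumulate on some line $\pi(E_s)$ with $\nu_s\geq2$. Take a small disc transverse to this line at a general point, meeting each $\Delta(\W_n)$ transversally at general points. Over the disc, all the ramification of $\W_n$ takes place in a sub-covering of degree $\nu_s\leq4$, and it has total order $\nu_s-1$. Hence $\nu_s=4$ and $D_n$ has type $(2,2,1,1,1)$. The disc contains exactly one further point of $\Delta(\W_n)$. It lies on a unicritical component with $\nu=2$, for which $z\in\{0,15\}$. Integrate the fundamental forms over the boundary of the disc. By (\ref{eq:res}), the sum of these two values of $z$ tends to $(\nu_s-1)(\nu_s-2)=6$. So $z(D_n)$ tends to $6$ or to $-9$.
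\smallskip

\textbf{\textit{2.}} The parts $C_n$ of the ramification divisors above $D_n$ converge to a cycle $C_0\leq R_0$ with $C_0\cdot\hc=C_n\cdot\hc>0$. So $C_0$ contains a vertical curve. Let $s'$ be a double point on the corresponding invariant line. Then $E_{s'}\not\subset R_0$, so $C_0\cdot E_{s'}>0$. For large $n$, the curve $C_n$ therefore meets, at some point $m$, the exceptional curve of a singular point with $\lambda$ close to $(-3/4)^{\pm1}$.

Apply Lemma~\ref{lem:sing}(a) at $m$. The multiple slope $p_1$ through $m$ satisfies $\varphi_1\to0$ and $z_1\to(j-2)/\lambda$, with $2\leq j\leq7$. Near $m$ the ramification divisor is a single branch, on which $\pi$ is injective because $j-1$ and $j$ are coprime. So the other multiple slope does not pass through $m$, that is, $\varphi_2\not\to0$. Then (\ref{eq:crit}) gives $\psi_2=-\varphi_1\psi_1/\varphi_2\to0$, so $z_2\to15$. Thus
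\[
|z(D_n)-15|=|j-2|/|\lambda|<7,
\]
which contradicts Step~\textbf{\textit{1}} and proves the claim.
\smallskip

\noindent By Theorem~\ref{thm:unicritical}, such a foliation $\F$ is reduced convex. Its vertical curves and its curves $E_s$ are close to those of $\HH_7$, and so have the same intersection numbers. Hence its invariant lines have the same incidences. The \textsc{Hesse} configuration is projectively rigid, and each of the other nine lines joins intersection points of its twelve lines. After an automorphism, $\F$ therefore has the same $21$ invariant lines as $\HH_7$, and $\F=\HH_7$. So the orbit of $\Leg\HH_7$ is open in $\FW(7,1)$.
\end{proof}

\end{document}
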